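\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Def}{Def}

\title{Almost sure eventual regularity of stochastic\\ Navier--Stokes equations on spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

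\begin{document}
\maketitle

\begin{abstract}
Three-dimensional Navier--Stokes equations with additive white noise are studied on the sphere $\bS^3$ and on its quotients, which include a periodic spherical layer of thickness $\eps$. If the noise exerts a non-degenerate torque of one handedness, then every Leray martingale solution is almost surely strong from a finite random time onwards. No condition is imposed on the viscosity, the thickness, or the size of the data and of the noise. At large times, a circular average of the velocity is shown to follow a closed stochastic system on $\bS^2$.
\end{abstract}

\section{Introduction}

A main reason for studying the Navier--Stokes equations (NSE) on thin domains is that thinness produces regularity. Raugel and Sell \cite{RS} constructed global strong solutions in a thin periodic box, for data which may grow as the thickness $\eps$ tends to zero. Temam and Ziane \cite{TZ} did the same for a thin spherical shell, and Chueshov and Kuksin \cite{CK} treated a flat layer under bounded random kicks. For white noise, Brze\'zniak, Dhariwal and Le Gia \cite{BDL} proved that radial averages of martingale solutions on a thin spherical shell converge to a solution on $\bS^2$. Their result says nothing about the regularity of the three-dimensional flow, and there is a reason for this. At a fixed thickness the deterministic theory needs the data to stay below a threshold, while a Gaussian force crosses every threshold infinitely often.

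Whether additive noise can regularise the three-dimensional NSE is a basic question about these equations. Martingale solutions \cite{FG} and Markov solutions \cite{DD,FR08} exist, and their singular sets are small \cite{FR02,Ag1}. These results allow singularities to recur forever. The question has become more pressing since the construction of blow-up under a smooth deterministic force \cite{OAI,LR}. Positive answers are known for other kinds of noise, such as strong transport noise, with high probability \cite{FL,Ag2}, and superlinear multiplicative noise \cite{BFZ}. For additive noise the closest result is that of Flandoli and Mahalov \cite{FM}. They impose a fast rotation on a periodic box and obtain regularity with high probability on a long but finite time interval.

The aim of this article is to prove regularity with probability one, on an infinite time interval, under an additive noise which may be arbitrarily weak. We consider the stochastic NSE
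\begin{align}
du+[\nu Au+\nabla_uu+\nabla p]\,dt&=f\,dt+dW &&\text{in } Q\times(0,\infty),\label{eq:snse}\\
\ddiv u&=0 &&\text{in } Q\times(0,\infty),\label{eq:div}
\end{align}
with $u(0)=u_0$. Here $\nu>0$, the force $f$ is deterministic, $W$ is a Wiener process, and $A=-2\ddiv\Def$ is the viscous operator of a Newtonian fluid \cite{EM}. This is the operator with the Ricci term that is mentioned in \cite[Section~6]{BDL}. The domain $Q$ is $\bS^3$ or a quotient $\bS^3/\Gamma$. One such quotient is a circle bundle $Q_\eps$ over a round two-sphere, with fibres of length $\eps$. It is a spherical counterpart of the thin periodic box of \cite{RS}.

The main result is Theorem~\ref{thm:main}. It states that \emph{every Leray martingale solution of \eqref{eq:snse}--\eqref{eq:div} is almost surely strong on $[T_*,\infty)$, where $T_*$ is a finite random time}, and that $\bP(T_*>t)\le t^{-1/2+o(1)}$. The noise must act on three particular rigid motions, and neither the noise nor the force may act on the remaining ones. On $Q_\eps$ this means that the torque is non-degenerate and that there is no net force along the fibres. On the Poincar\'e sphere it holds for every non-degenerate noise. Theorem~\ref{thm:global} shows that solutions with $H^1$ data are strong for all time with positive probability. Theorem~\ref{thm:2d} is a dimension reduction in the spirit of \cite{BDL}, with the limit $\eps\to0$ replaced by $t\to\infty$. As far as we know, these are the first results of this type for the three-dimensional NSE with a time-homogeneous additive noise.

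The mechanism is as follows. Neither the viscosity nor the nonlinearity changes the angular momentum. It is therefore a three-dimensional Brownian motion, up to a deterministic drift, and it escapes to infinity at a polynomial rate. The rest of the flow has Gaussian tails, so its largest excursion up to time $t$ has size $\sqrt{\log t}$. We prove that a rotation rate which is \emph{polynomial} in the size of an excursion prevents blow-up. The rotation created by the noise thus eventually outruns all of its fluctuations.

Regularisation by fast rotation, through an estimate on resonant triads, is due to Babin, Mahalov and Nicolaenko \cite{BMN}. The use of the divisor bound to count resonances is taken from Kishimoto and Yoneda \cite{KY}. Both works concern flat tori. On $\bS^3$ the count falls just short of what is needed, and we close the gap with an $L^6$ bound for eigenfunctions, of the kind studied in \cite{Ca}. The Euler equations for flows invariant along Hopf circles, which describe our slow modes, appear in \cite{LMP}.

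We do not exclude singularities before $T_*$. The proof uses the constant curvature of $Q$, and it does not cover the Euclidean shell with boundary of \cite{TZ,BDL}.

Section~\ref{sec:prelim} describes the domains and the functional setting. Section~\ref{sec:avg} introduces the averaging operator. Section~\ref{sec:det} contains the deterministic estimate for large angular momentum. The stochastic results are stated and proved in Section~\ref{sec:stoch}, and the eigenfunction bound is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The domains}

Let $\bS^3\subset\mathbb C^2$ be the unit sphere. Its Killing fields form a space $\fk=\fk_+\oplus\fk_-$, where $\fk_\pm$ are three-dimensional, commute with each other, and $\curl K=\pm2K$ on $\fk_\pm$. We orient $\bS^3$ so that the Hopf field $x\mapsto ix$ belongs to $\fk_+$. Each $K\in\fk_\pm$ has constant length $|K|$. For general $K\in\fk$ we let $|K|^2$ be the mean of its squared length.

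The fields in $\fk_-$ generate a copy of $SU(2)$ which acts freely. For a finite subgroup $\Gamma$ of it we put $Q=\bS^3/\Gamma$. The Killing fields of $Q$ are those in $\fk_+$ together with the $\Gamma$-invariant ones in $\fk_-$. Apart from $\bS^3$ itself, there are two main examples.
\begin{itemize}
\item If $\Gamma$ is cyclic of order $m\ge3$, then $Q=Q_\eps$ is a circle bundle over a round two-sphere, with fibres of length $\eps=2\pi/m$. The fields in $\fk_+$ project onto the rotations of the base. The only other Killing fields are the uniform flows along the fibres.
\item If $\Gamma$ is not cyclic, as for the Poincar\'e sphere, then $\fk_+$ contains all Killing fields of $Q$.
\end{itemize}
A solution on $Q$ lifts to a solution on $\bS^3$. We therefore work on $\bS^3$ from now on, and no constant depends on $\Gamma$.

\subsection{Functional setting on the sphere $\bS^3$}

Let $\rH$ be the space of divergence free fields in $L^2$, with norm $\|\cdot\|$, and let $P$ be the Leray projection. The inner product $(\cdot,\cdot)$ is extended \emph{bilinearly} to complex fields. On $\rH$ the operator $\curl$ is self-adjoint with compact inverse, and
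\[
A=\curl^2-4,\qquad (Au,u)=2\|\Def u\|^2,\qquad B(u):=P\nabla_uu=P(\curl u\times u).
\]
We write $E_\mu$ for the eigenspaces of $\curl$, and $P_N$ for the projection onto $\bigoplus_{|\mu|\le N}E_\mu$. The norm $\|u\|_s=\||\curl|^su\|$ is equivalent to the $H^s$ norm, and $\rH^s$ denotes the corresponding space. The orthogonal projections onto $\fk_\pm$ and onto $\rH_0:=\rH\ominus\fk$ are $\Pi_\pm$ and $\Pi_0$. Fix a positively oriented orthonormal frame $e_1,e_2,e_3\in\fk_-$.

\begin{lemma}\label{lem:curl}
The eigenvalues of $\curl$ are integers with $|\mu|\ge2$, and $E_{\pm2}=\fk_\pm$. The components of $u\in E_\mu$ in the frame $(e_i)$ are spherical harmonics of a degree $d=d(\mu)$ with $|\mu|-2\le d\le|\mu|$.
\end{lemma}

\begin{proof}
From $\curl e_i=-2e_i$ we get $[e_i,e_j]=2\epsilon_{ijl}e_l$. The operator $T=\curl+2$ acts on components by $(Tu)_i=\epsilon_{ijl}e_ju_l$. If $\ddiv u=e_ju_j=0$, then
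\[
(T^2u)_i=e_je_iu_j-\Delta u_i=2(Tu)_i-\Delta u_i .
\]
For $u\in E_\mu$ this reads $-\Delta u_i=\mu(\mu+2)u_i$, so $\mu=d$ or $\mu=-d-2$. Finally, $A\ge0$ and $\ker A=\fk$.
\end{proof}

In particular, $(Av,v)\ge\frac59\|v\|_1^2$ and $\|v\|_1\ge3\|v\|$ on $\rH_0$. Let $\cL_K$ be the Lie derivative. For $K\in\fk_\pm$ we put
\begin{equation}\label{eq:L}
L_K=(1\mp2\curl^{-1})\cL_K,
\end{equation}
and we extend this definition linearly to $\fk$.

\begin{lemma}\label{lem:L}
Let $K\in\fk$ and $v\in\rH_0\cap\rH^1$. Then $B(K+v)=L_Kv+B(v)$, and $B(v)$ is orthogonal to $\fk$. The operator $L_K$ is skew-symmetric, preserves each $E_\mu$, and satisfies $\|L_Kv\|\le C|K|\|v\|_1$.
\end{lemma}

\begin{proof}
The tensor $\nabla K$ is antisymmetric. Hence $\nabla_KK$ is a gradient, and $(B(v),K)=-\int\nabla_vK\cdot v=0$. For $K\in\fk_\pm$, the cross term in $B(K+v)$ is $P\big((\curl v\mp2v)\times K\big)$. It equals $L_Kv$, because $\curl(a\times K)=\cL_Ka$ for divergence free $a$. The flow of $K$ consists of isometries, so $\cL_K$ is skew-symmetric and commutes with $\curl$.
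\end{proof}

\section{The averaging operator and its properties}\label{sec:avg}

Fix $\xi\in\fk_+$ with $|\xi|=1$. All such fields are conjugate under $SO(4)$, so no constant below depends on $\xi$. The orbits of $\xi$ are great circles, and the orbit space is a two-sphere. We write $\bar w$ for the average of a field $w$ under the flow of $\xi$. The map $w\mapsto\bar w$ is an orthogonal projection which commutes with $\curl$.

The complexification of $E_\mu$ splits into subspaces $E_{\mu,k}$, $k\in\mathbb Z$, on which $\cL_\xi=ik$. Thus every $w\in\rH_0$ is a sum of modes $w_\alpha\in E_\alpha$, where $\alpha=(\mu,k)$, and $\bar w$ is the sum of the modes with $k=0$. By \eqref{eq:L},
\begin{equation}\label{eq:freq}
L_\xi w_\alpha=i\Big(k-\frac{2k}{\mu}\Big)w_\alpha .
\end{equation}
Since $[\xi,e_i]=0$, the components of $w_\alpha$ are spherical harmonics $\phi$ of degree $d(\mu)$ with $\xi\phi=ik\phi$. In particular $|k|\le|\mu|$. The following lemma is proved in Appendix~\ref{app}.

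\begin{lemma}\label{lem:Lp}
Let $w\in E_{\mu,k}$. Then $\|w\|_{L^3}\le C|\mu|^{1/6}\|w\|$. If $|k|\le|\mu|/2$, then also $\|w\|_{L^6}\le C|\mu|^{1/4}\|w\|$.
\end{lemma}

Averaged fields are described by the two functions
\[
\theta_w=\xi\cdot\bar w,\qquad \zeta_w=\xi\cdot\curl\bar w
\]
on the orbit space. Every function $\phi$ that is constant along the orbits satisfies the two-dimensional Ladyzhenskaya inequality
\begin{equation}\label{eq:lady}
\|\phi\|_{L^4}^2\le C\|\phi\|\,\|\phi\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:inv}
Let $y=\bar y\in\rH$ be smooth, and put $\theta=\theta_y$, $\zeta=\zeta_y$. Then
\begin{gather}
\curl y=\zeta\xi+\nabla\theta\times\xi,\label{eq:inv1}\\
\theta_{B(y)}=y\cdot\nabla\theta,\qquad \zeta_{B(y)}=y\cdot\nabla(\zeta+2\theta),\label{eq:inv2}\\
\zeta_{Ay}=-\Delta\zeta+2\xi\cdot\curl^2y-4\zeta.\label{eq:inv3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\omega=\curl y$. Cartan's formula turns $\cL_\xi y=0$ into $\nabla\theta=\xi\times\omega$, which gives \eqref{eq:inv1}. The pressure in $B(y)$ is constant along the orbits, so $\theta_{B(y)}=\xi\cdot(\omega\times y)=y\cdot\nabla\theta$. Every field $F$ satisfies
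\[
\xi\cdot\curl F=\ddiv(F\times\xi)+2\xi\cdot F .
\]
For $F=\omega\times y$ we have $F\times\xi=\zeta y-\theta\omega$ and $\omega\cdot\nabla\theta=0$. This proves \eqref{eq:inv2}. For $F=\curl\omega$, Cartan's formula applied to $\omega$ gives $F\times\xi=-\nabla\zeta$. This proves \eqref{eq:inv3}.
\end{proof}

\section{Deterministic NSE with large angular momentum}\label{sec:det}

In this section we study the equation
\begin{equation}\label{eq:det}
\partial_tw+\nu Aw+L_{K(t)}w+B(w)=g
\end{equation}
in $\rH_0$. A function is called \emph{strong} on a compact time interval $I$ if it belongs to $C(I;\rH^1)\cap L^2(I;\rH^2)$. Constants may depend on $\nu$. Our goal is the following a priori bound.

\begin{proposition}\label{prop:det}
There are an absolute constant $a$ and a constant $C_0$ with the following property. Let $R\ge1$, and let $K(t)=\Omega\xi+K'(t)$, where $\Omega\ge C_0R^a$ and $|K'(t)|\le R$. Let $w$ be a strong solution of \eqref{eq:det} on $[t_0,t_1]$, where $t_1-t_0\le2$. Suppose that
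\[
\|w(t_0)\|_1\le R,\qquad \|w(t)\|\le R,\qquad \|g(t)\|\le R(\|w(t)\|_1+R).
\]
Then $\|w(t)\|_1\le C_0R^{49}$ on $[t_0,t_1]$.
\end{proposition}

The proof gives $a=3604$. We have not tried to optimise any exponent.

\subsection{A modified enstrophy}

For a parameter $\lambda\ge1$ we define
\[
Y(w_1,w_2)=(\curl w_1,\curl w_2)+\lambda(\zeta_{w_1},\zeta_{w_2}),\qquad
c(w_1,w_2,w_3)=-Y\big(P(\curl w_1\times w_2),w_3\big).
\]
We write $Y(w)=Y(w,w)$ and $\cC(w)=c(w,w,w)=-Y(B(w),w)$. Since $(\zeta_{w_1},\zeta_{w_2})=(\bar w_1,\curl(\zeta_{w_2}\xi))$, we have
\begin{equation}\label{eq:Y}
|Y(w_1,w_2)|\le C\lambda\min\{\|w_1\|_1\|w_2\|_1,\ \|w_1\|\|w_2\|_2\}.
\end{equation}
Multiplication by a function in $H^{7/4}$ is bounded on $L^2$ and on $H^1$. Hence
\begin{equation}\label{eq:c}
|c(w_1,w_2,w_3)|\le C\lambda\|w_2\|_{7/4}\min\{\|w_1\|_1\|w_3\|_2,\ \|w_1\|_2\|w_3\|_1\}.
\end{equation}

\begin{lemma}\label{lem:high}
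For $w\in\rH^2$ and $N\ge1$,
\[
|\cC(w)-\cC(P_Nw)|\le C\lambda N^{-1/4}\|w\|_1\|w\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $w^<=P_Nw$ and $w^>=w-w^<$. The difference equals
\[
c(w^>,w,w)+c(w^<,w^>,w)+c(w^<,w^<,w^>).
\]
We apply \eqref{eq:c} to each term, with the $\rH^1$ norm on $w^>$ in the first and the third. It remains to use $\|w^>\|_s\le N^{-1/4}\|w\|_{s+1/4}$ and $\|w\|_{5/4}\|w\|_{7/4}\le\|w\|_1\|w\|_2$.
\end{proof}

\begin{lemma}\label{lem:slow}
For $w\in\rH^2$,
\[
|\cC(\bar w)|\le C\big(\|\zeta_w\|+\lambda\|w\|\big)\|w\|_1\|w\|_2 .
\]
\end{lemma}

\begin{proof}
By density we may assume that $w$ is smooth. Put $\theta=\theta_w$, $\zeta=\zeta_w$ and $h=\bar w-\theta\xi$. The field $h$ is divergence free, and $\bar w\cdot\nabla\theta=h\cdot\nabla\theta$. By \eqref{eq:inv1} we have $\curl h=(\zeta-2\theta)\xi$, so $\|\nabla h\|\le C(\|\zeta\|+\|w\|)$. By \eqref{eq:inv1} and \eqref{eq:inv2},
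\[
-\cC(\bar w)=(1+\lambda)(\zeta_{B(\bar w)},\zeta)+(\nabla\theta_{B(\bar w)},\nabla\theta)
=2(1+\lambda)\int\zeta\,\bar w\cdot\nabla\theta+\int\nabla\theta\cdot\nabla_{\nabla\theta}h .
\]
The two integrals are bounded by $\|w\|\|\zeta\|_{L^4}\|\nabla\theta\|_{L^4}$ and by $\|\nabla h\|\|\nabla\theta\|_{L^4}^2$. We conclude by applying \eqref{eq:lady} to $\zeta$ and to $|\nabla\theta|$.
\end{proof}

\subsection{Resonant triads}

Let $w\in\rH_0$ have finitely many modes. The form $c$ is invariant under the flow of $\xi$. Therefore
\[
\cC(w)=\sum c(w_{\alpha_1},w_{\alpha_2},w_{\alpha_3}),
\]
where the sum runs over the \emph{triads}, that is, over all $\alpha_i=(\mu_i,k_i)$ with $k_1+k_2+k_3=0$. The triads with $k_1=k_2=k_3=0$ sum to $\cC(\bar w)$. Any other triad is called \emph{resonant} if
\[
\varpi:=\frac{k_1}{\mu_1}+\frac{k_2}{\mu_2}+\frac{k_3}{\mu_3}=0,
\]
and \emph{oscillating} if $\varpi\ne0$. Accordingly, $\cC(w)=\cC(\bar w)+\cC_{\rm res}(w)+\cC_{\rm osc}(w)$. The next lemma is the key estimate. What matters is that the Sobolev index in it is smaller than $2$.

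\begin{lemma}\label{lem:res}
We have $|\cC_{\rm res}(w)|\le C\|w\|\,\|w\|_{95/48}^2$, where $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: cancellations.} Write $w_i=w_{\alpha_i}$ and $\tau=\int(w_1\times w_2)\cdot w_3$. Then
\[
c(w_1,w_2,w_3)=-\mu_1\mu_3^2\,\tau-\lambda\mu_1\big(\zeta_{P(w_1\times w_2)},\zeta_{w_3}\big).
\]
If one $k_i$ vanishes in a resonant triad, then the other two are opposite and non-zero, and so the other two $\mu_i$ are equal. The term containing $\lambda$ is zero unless $k_3=0$. In that case $\mu_1=\mu_2$, and it changes sign when $\alpha_1$ and $\alpha_2$ are exchanged. Its total contribution is therefore zero. Since $\tau$ is totally antisymmetric, we obtain
\begin{equation}\label{eq:vdm}
|\cC_{\rm res}(w)|\le\frac16\sum_{\rm resonant}|(\mu_1-\mu_2)(\mu_2-\mu_3)(\mu_3-\mu_1)|\,|\tau| .
\end{equation}
Only triads with $k_1k_2k_3\ne0$ contribute to this sum.

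By symmetry we may assume that $|\mu_1|\le|\mu_2|\le|\mu_3|$. Let $N$ be the power of two with $N\le|\mu_3|<2N$. By Lemma~\ref{lem:curl}, $\tau$ is a sum of integrals of products of three spherical harmonics, and it vanishes unless $d(\mu_3)\le d(\mu_1)+d(\mu_2)$. Hence we may also assume that $|\mu_2|\ge N/3$.

\emph{Step 2: a single triad.} The numbers $k_i/\mu_i$ lie in $[-1,1]$ and sum to zero. Two of them have the same sign, so one of them has modulus at most $1/2$. We estimate that mode in $L^6$, and the other two in $L^3$ and $L^2$. Lemma~\ref{lem:Lp} gives
\begin{equation}\label{eq:tau}
|\tau|\le CN^{5/12}\|w_1\|\|w_2\|\|w_3\| .
\end{equation}

\emph{Step 3: counting.} Fix $\alpha_3$. There are at most $4N$ choices of $k_1$, and each of them determines $k_2$. The condition $\varpi=0$ is equivalent to
\[
(k_3\mu_1+k_1\mu_3)(k_3\mu_2+k_2\mu_3)=k_1k_2\mu_3^2 .
\]
The right-hand side is a non-zero integer of modulus at most $(2N)^4$. By the divisor bound it has at most $CN^{1/12}$ factorisations. Since $k_3\ne0$, each factorisation determines $\mu_1$ and $\mu_2$. Thus $\alpha_3$ belongs to at most $CN^{13/12}$ of our triads. Conversely, the pair $(\alpha_1,\alpha_2)$ determines $\alpha_3$.

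\emph{Step 4: summation.} Put $b_N^2=\sum_{N/3\le|\mu|<2N}\|w_\alpha\|^2$. We apply the Cauchy--Schwarz inequality first in $(\alpha_1,\alpha_2)$ for fixed $\alpha_3$, and then in $\alpha_3$. By Step~3, the triads with a given $N$ satisfy
\[
\sum\|w_1\|\|w_2\|\|w_3\|\le CN^{13/24}\|w\|\,b_N^2 .
\]
Together with \eqref{eq:vdm} and \eqref{eq:tau}, this yields
\[
|\cC_{\rm res}(w)|\le C\|w\|\sum_NN^{3+\frac5{12}+\frac{13}{24}}\,b_N^2
=C\|w\|\sum_NN^{95/24}\,b_N^2\le C\|w\|\,\|w\|_{95/48}^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}

Put $X=\|w\|_1^2$, $D=\|w\|_2^2$ and $\zeta=\zeta_w$, and note that $X\le RD^{1/2}$. Since $\partial_tw\in L^2(t_0,t_1;\rH)$, the bound \eqref{eq:Y} justifies the identity
\[
\tfrac12\tfrac{d}{dt}Y(w)=-\nu Y(Aw,w)-Y(L_Kw,w)+Y(g,w)+\cC(w).
\]

\emph{Step 1: the linear terms and the averaged flow.} By \eqref{eq:inv3},
\[
Y(Aw,w)\ge\tfrac59D+\lambda\|\nabla\zeta\|^2-C\lambda X^{1/2}D^{1/2}.
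\]
The operator $L_K$ is skew-symmetric and commutes with $\curl$, and $L_\xi w$ has zero average. Therefore $\Omega$ drops out of the second term:
\[
|Y(L_Kw,w)|=\lambda|(\zeta_{L_{K'}w},\zeta)|\le C\lambda RX^{1/2}D^{1/2}.
\]
Moreover, $|Y(g,w)|\le C\lambda R(X^{1/2}+R)D^{1/2}$. Using Lemma~\ref{lem:slow}, we arrive at
\begin{align*}
\tfrac12\tfrac{d}{dt}Y(w)+\tfrac59\nu D+\nu\lambda\|\nabla\zeta\|^2
&\le C\|\zeta\|R^{1/2}D^{3/4}+C\lambda R^{3/2}D^{3/4}+C\lambda R^2D^{1/2}\\
&\quad+\cC(w)-\cC(\bar w).
\end{align*}
From $\|\zeta\|^2=(\bar w,\curl(\zeta\xi))\le CR(\|\nabla\zeta\|+\|\zeta\|)$ we get $\|\zeta\|^4\le CR^2\|\nabla\zeta\|^2+CR^4$. By Young's inequality, the first term on the right is at most
\[
\tfrac\nu9D+CR^2\|\zeta\|^4\le\tfrac\nu9D+C_1R^4\|\nabla\zeta\|^2+CR^6,
\]
where $C_1$ does not depend on $\lambda$. We now fix $\lambda=(1+C_1/\nu)R^4$. The term with $\nabla\zeta$ is then absorbed, and the next two terms together are at most $\frac\nu9D+CR^{22}$.

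\emph{Step 2: the remaining triads.} Let $N\ge1$. Lemma~\ref{lem:high}, applied to $w$ and to $\bar w$, gives
\[
\cC(w)-\cC(\bar w)\le\cC_{\rm res}(P_Nw)+\cC_{\rm osc}(P_Nw)+CR^4N^{-1/4}X^{1/2}D .
\]
By Lemma~\ref{lem:res} and interpolation,
\[
|\cC_{\rm res}(P_Nw)|\le CR^{49/48}D^{95/96}\le\tfrac\nu9D+CR^{98}.
\]
Altogether, with a constant $C_2$ that does not depend on $N$,
\begin{equation}\label{eq:Yineq}
\tfrac12\tfrac{d}{dt}Y(w)+\big(\tfrac29\nu-C_2R^4N^{-1/4}X^{1/2}\big)D\le C_2R^{98}+\cC_{\rm osc}(P_Nw).
\end{equation}
We enlarge $C_2$ so that also $C_2\ge1$ and $Y(w(t_0))\le C_2R^{98}$. Let $t_2\le t_1$ be the largest time such that $Y(w)\le7C_2R^{98}$ on $[t_0,t_2]$. Since $X\le Y(w)$, we can choose $N=C_3R^{212}$ so that the bracket in \eqref{eq:Yineq} is non-negative on $[t_0,t_2]$.

\emph{Step 3: a normal form.} Define the real cubic form
\[
\Phi(w)=-\sum\frac{c(w_{\alpha_1},w_{\alpha_2},w_{\alpha_3})}{2i\varpi},
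\]
where the sum runs over the oscillating triads with $|\mu_i|\le N$ for all $i$. There are at most $CN^5$ of them, and each has $|\varpi|\ge N^{-3}$. By \eqref{eq:c} and $\lambda R^3\le CN$, both $\Phi$ and its gradient $\Phi'$ in $\rH$ are bounded by $CN^{14}$ on the ball $\|w\|\le R$. By \eqref{eq:freq},
\[
\tfrac{d}{dt}\Phi(w)=-\Omega\,\cC_{\rm osc}(P_Nw)+\big(\Phi'(w),P_N(g-\nu Aw-L_{K'}w-B(w))\big).
\]
On $[t_0,t_2]$ we have $X^{1/2}\le CR^{49}$ and $\|P_NB(w)\|\le CN^{3/2}\|\curl w\times w\|_{L^1}\le CN^{3/2}R^{50}$. The last inner product is therefore at most $CN^{14}N^3$ in modulus. We divide the identity by $\Omega$, add it to \eqref{eq:Yineq} and integrate. This gives
\[
Y(w(t))\le5C_2R^{98}+CN^{17}/\Omega,\qquad t\in[t_0,t_2].
\]
If $\Omega\ge C_0R^{3604}$ with $C_0$ large, then the right-hand side is at most $6C_2R^{98}$. By continuity $t_2=t_1$, and the proposition follows. \qed

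\section{Stochastic NSE on spherical domains}\label{sec:stoch}

We first give the assumptions and the notion of solution, and then state the results. Let $\beta_j$ be independent real Brownian motions, finite or countable in number, and let $W=\sum_jg^j\beta_j$.

\begin{assumption}\label{ass}
The force $f\in L^\infty(0,\infty;\rH^1)$ and the fields $g^j\in\rH^2$ are deterministic, and $\sum_j\|g^j\|_2^2<\infty$. Moreover,
\begin{itemize}
\item[(i)] the fields $\Pi_+g^j$ span $\fk_+$;
\item[(ii)] $\Pi_-f=0$, and $\Pi_-g^j=0$ for all $j$.
\end{itemize}
The initial datum $u_0\in\rH$ is $\cF_0$-measurable, and $\|u_0-\Pi_+u_0\|\le M$ almost surely for some constant $M$.
\end{assumption}

Every deterministic $u_0\in\rH$ is allowed. On $Q_\eps$, condition (ii) says that there is no net force along the fibres. If $\Gamma$ is not cyclic, it holds automatically. In this section constants may depend on $\nu$, $M$, $(g^j)$ and $\|f\|_{L^\infty(0,\infty;\rH^1)}$, but not on $\Pi_+u_0$.

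\begin{definition}\label{def}
A \emph{Leray martingale solution} of \eqref{eq:snse}--\eqref{eq:div} consists of a filtered probability space carrying $(\cF_t)$-Brownian motions $\beta_j$, and of an adapted process $u$ with the following properties almost surely.
\begin{itemize}
\item The path $u$ is weakly continuous in $\rH$ and belongs to $L^2_{\rm loc}([0,\infty);\rH^1)$.
\item For all smooth $\phi\in\rH$ and all $t\ge0$,
\[
(u(t),\phi)+\int_0^t(\nu Au+B(u)-f,\phi)\,ds=(u_0+W(t),\phi).
\]
\item For $s=0$ and for almost every $s>0$, we have $\cE(t)\le\cE(s)$ for all $t\ge s$, where
\[
\cE(t)=\|u(t)\|^2+2\int_0^t(\nu Au-f,u)\,dr-2\int_0^t(u,dW)-t\sum_j\|g^j\|^2 .
\]
\end{itemize}
\end{definition}

Such solutions are produced by Galerkin approximation, as in \cite{FG,FR08}. We assume neither uniqueness nor the Markov property. The following is our main theorem. In it and below, $b=3a/2$.

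\begin{theorem}\label{thm:main}
Let $\nu>0$, let Assumption~\ref{ass} hold, and let $u$ be a Leray martingale solution. There is an almost surely finite random time $T_*\ge2$ such that
\[
u\in C([T_*,\infty);\rH^1)\cap L^2_{\rm loc}([T_*,\infty);\rH^2)\qquad\text{almost surely}.
\]
Moreover, $\|\Pi_0u(t)\|_1\le C(\log t)^{25}$ for $t\ge T_*$, and
\begin{equation}\label{eq:tail}
\bP(T_*>t)\le Ct^{-1/2}(\log t)^b,\qquad t\ge3 .
\end{equation}
\end{theorem}

We call $u$ \emph{globally strong} if it is strong on $[0,T]$ for every $T>0$.

\begin{theorem}\label{thm:global}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{itemize}
\item[(a)] If $\|u_0-\Pi_+u_0\|_1\le M$ and $|\Pi_+u_0|\ge\Omega_0\ge3$ almost surely, then $u$ is globally strong with probability at least $1-C\Omega_0^{-1/2}(\log\Omega_0)^b$.
\item[(b)] If $\Pi_+W$ and $\Pi_0W$ are independent, then for every deterministic $u_0\in\rH^1$ the solution is globally strong with positive probability.
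\end{itemize}
\end{theorem}

For the last result, let $n\ge1$, and let the bar denote the average along $\xi=\Pi_+u(n)/|\Pi_+u(n)|$. On $I_n=[n+1,n+2]$ we consider the system for $\xi$-invariant fields
\begin{equation}\label{eq:2d}
dy+[\nu Ay+L_{\Pi_-u_0}y+B(y)]\,dt=\overline{\Pi_0f}\,dt+d\,\overline{\Pi_0W},\qquad y(n+1)=\overline{\Pi_0u}(n+1).
\end{equation}
By Lemma~\ref{lem:inv}, this is a two-dimensional Navier--Stokes equation on the orbit space $\bS^2$, coupled to a scalar equation. In view of \eqref{eq:lady}, the usual two-dimensional theory gives a unique solution $y_n\in C(I_n;\rH)\cap L^2(I_n;\rH^1)$.

\begin{theorem}\label{thm:2d}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\sup_{t\in I_n}\big\|\overline{\Pi_0u}(t)-y_n(t)\big\|\to0\qquad\text{in probability as } n\to\infty .
\]
\end{theorem}

\begin{remark}
Some restriction such as (ii) is needed for our method. If $K$ is a rotation that fixes a great circle, then $|\Pi_+K|=|\Pi_-K|$, and $\curl K$ is a rotation $K^*$ that fixes the polar great circle. On fields invariant under $K^*$, formula \eqref{eq:L} reduces to $L_K=\cL_K$. Such a $K$ only moves these axisymmetric flows rigidly, however large it is. The choice of $A$ matters as well, because the Hodge Laplacian damps the angular momentum.
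\end{remark}

\subsection{Estimates}

Put $K=(\Pi_++\Pi_-)u$ and $v=\Pi_0u$. By Lemma~\ref{lem:L} and Assumption~\ref{ass},
\begin{gather}
\Pi_+u(t)=\Pi_+u_0+\int_0^t\Pi_+f\,ds+\Pi_+W(t),\qquad \Pi_-u(t)=\Pi_-u_0,\label{eq:K}\\
dv+[\nu Av+L_Kv+B(v)]\,dt=\Pi_0f\,dt+d\Pi_0W.\label{eq:v}
\end{gather}
The vector $\Pi_+W(n)$ is independent of $\cF_0$. It is Gaussian with covariance $n\Sigma$, where $\Sigma$ is a fixed non-degenerate $3\times3$ matrix. Hence
\begin{equation}\label{eq:ball}
\bP(|\Pi_+u(n)|\le\varrho)\le C\varrho^3n^{-3/2},\qquad n\ge1,\ \varrho>0 .
\end{equation}
Let $z$ solve
\[
dz+[\nu Az+L_Kz]\,dt=\Pi_0f\,dt+d\Pi_0W,\qquad z(0)=0 .
\]
This is a finite-dimensional linear equation in each $E_\mu$. For integers $n\ge0$ we define
\[
R_n=1+\sup_{t\in[n,n+2]}\big(\|v(t)\|+\|z(t)\|_2+|K(t)-\Pi_+u(n)|\big)+\Big(\int_n^{n+2}\|v\|_1^2\,dt\Big)^{1/2}.
\]

\begin{lemma}\label{lem:tails}
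There are constants $c,C>0$ such that $\bP(R_n>r)\le Ce^{-cr^2}$ for all $n\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
The term with $K$ has Gaussian tails by \eqref{eq:K}. It\^o's formula for $\|K\|^2$ shows that $\cE=\|K(0)\|^2+\|v\|^2-S$, where $S(0)=0$ and
\[
dS=\Big[-2\nu(Av,v)+2(f,v)+\sum_j\|\Pi_0g^j\|^2\Big]dt+2(v,dW).
\]
The drift is at most $C-\nu\|v\|_1^2$. The energy inequality implies
\[
e^{\nu t}\cE(t)-\nu\int_0^te^{\nu s}\cE(s)\,ds\le\cE(0).
\]
After an integration by parts, this becomes
\[
e^{\nu t}\|v(t)\|^2-\nu\int_0^te^{\nu s}\|v\|^2\,ds\le\|v(0)\|^2+\int_0^te^{\nu s}\,dS .
\]
Let $T=n+2$ and $m(t)=2\int_0^te^{-\nu(T-s)}(v,dW)$. Choose $\gamma>0$ with $4\gamma\sum_j\|g^j\|^2\le\nu$. Since $\|v\|_1\ge3\|v\|$, we obtain for $t\le T$
\[
e^{-\nu(T-t)}\|v(t)\|^2+\tfrac79\nu\int_0^te^{-\nu(T-s)}\|v\|_1^2\,ds\le C+m(t)-\gamma\langle m\rangle(t).
\]
By the exponential martingale inequality, $\sup_{t\le T}(m-\gamma\langle m\rangle)$ exceeds $r$ with probability at most $e^{-2\gamma r}$. This controls both terms with $v$.

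The operator $L_K$ is skew-symmetric and commutes with $\curl$. Hence $\curl^2P_Nz$ satisfies an energy identity of the same form, with force $\curl^2P_N\Pi_0f$ and noise $\curl^2P_N\Pi_0W$. The argument above needs the force to be bounded only in $\rH^{-1}$, so it applies uniformly in $N$. We conclude by letting $N\to\infty$.
\end{proof}

In particular, $z$ is almost surely locally bounded in $\rH^2$. Since each of its modes is continuous, it is continuous in $\rH^1$.

\subsection{A regularity criterion}

The difference $w=v-z$ solves, path by path,
\begin{equation}\label{eq:w}
\partial_tw+\nu Aw+L_Kw+B(w+z)=0 .
\end{equation}
We apply It\^o's formula to $2(P_Nv,z)-\|P_Nz\|^2$. The terms with $L_K$ cancel, and we may let $N\to\infty$ because $z$ is locally bounded in $\rH^2$. The result is
\begin{equation}\label{eq:Ew}
\cE(t)=\|K(0)\|^2+\|w(t)\|^2+2\int_0^t\big[\nu(Aw,w)-(B(w+z),z)\big]\,ds .
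\end{equation}
Thus $w$ is a Leray solution of \eqref{eq:w}, and it satisfies the energy inequality from $s=0$ and from almost every $s>0$. We call these times \emph{admissible}.

We use two classical facts, whose proofs are those for the unperturbed NSE; see \cite[Chapter~III]{Te}. The operator $L_K$ drops out of both, because it is skew-symmetric in $\rH$ and in $\rH^1$.
\begin{itemize}
\item[(F1)] Equation \eqref{eq:w} has a local strong solution for every datum in $\rH_0\cap\rH^1$. This solution satisfies $\frac{d}{dt}\|w\|_1^2+\frac\nu2\|w\|_2^2\le C(1+\|w\|_1+\|z\|_2)^6$, with $C$ independent of $K$. It continues as long as its $\rH^1$ norm stays bounded.
\item[(F2)] If $t_0$ is admissible and $w(t_0)\in\rH^1$, then $w$ coincides with the strong solution issued from $w(t_0)$ for as long as the latter exists.
\end{itemize}

\begin{lemma}\label{lem:window}
There is a constant $C_4$ such that the following holds almost surely for all $n\ge0$ and $r\ge1$. If
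\[
R_n\le r\qquad\text{and}\qquad|\Pi_+u(n)|\ge C_4r^a,
\]
then $u$ is strong on $[n+1,n+2]$, and $\|v(t)\|_1\le Cr^{49}$ there. If in addition $n=0$ and $\|v(0)\|_1\le r$, then $u$ is strong on $[0,2]$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality there is an admissible time $t_0\in(n,n+1)$ with $\|v(t_0)\|_1\le2r$. In the last case of the lemma we take $t_0=0$. Then $\|w(t_0)\|_1\le3r$, and $\|w\|\le2r$ on $[n,n+2]$.

Equation \eqref{eq:w} has the form \eqref{eq:det}, with $\Omega\xi=\Pi_+u(n)$, $|K'|\le r$ and $g=B(w)-B(w+z)$. By the Sobolev inequalities,
\[
\|g\|\le C\|z\|_2(\|w\|_1+\|z\|_2).
\]
By (F1) and (F2), $w$ is strong on some interval starting at $t_0$. If $C_4$ is large, Proposition~\ref{prop:det} applies with $R=Cr$ on every such interval contained in $[t_0,n+2]$. It gives $\|w\|_1\le Cr^{49}$ there. By (F1) and (F2) again, $w$ is strong on all of $[t_0,n+2]$. The same is then true of $u=K+z+w$.
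\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:tails} we can choose $r_n=C_5\sqrt{\log(n+2)}$ so that $\bP(R_n>r_n)\le Cn^{-2}$ for $n\ge1$. Consider the events
\[
\mathcal B_n=\{R_n>r_n\}\cup\{|\Pi_+u(n)|<C_4r_n^a\}.
\]
By \eqref{eq:ball},
\[
\bP(\mathcal B_n)\le Cn^{-3/2}(\log(n+2))^b .
\]
These probabilities are summable, so almost surely only finitely many $\mathcal B_n$ occur. Put
\[
T_*=2+\sup\{n\ge1:\mathcal B_n\text{ occurs}\},
\]
where $\sup\emptyset=0$. Summing over $n>t-2$ gives \eqref{eq:tail}. The half-line $[T_*,\infty)$ is the union of the intervals $[n+1,n+2]$ with $n\ge T_*-1$, and $\mathcal B_n$ does not occur for these $n$. By Lemma~\ref{lem:window}, $u$ is strong on each of these intervals, with $\|v\|_1\le Cr_n^{49}$. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

(a) We may assume that $\Omega_0$ is large. Let $n_0=\lfloor c_0\Omega_0\rfloor$, where $c_0>0$ is so small that $\int_0^{n_0}|\Pi_+f|\,ds\le\Omega_0/4$. Let $r=(\Omega_0/2C_4)^{1/a}$, so that $r\ge M$ for large $\Omega_0$. By \eqref{eq:K} and Lemma~\ref{lem:tails}, the hypotheses of Lemma~\ref{lem:window} hold for all $0\le n\le n_0$, except on an event of probability at most
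\[
C\Omega_0\big(e^{-cr^2}+e^{-c\Omega_0}\big).
\]
Outside this event $u$ is strong on $[0,n_0+2]$. It remains to apply \eqref{eq:tail} with $t=n_0$.

(b) Conditionally on $\Pi_+W$, the path $K$ is deterministic and $\Pi_0W$ is still a Wiener process. The bound on $z$ in Lemma~\ref{lem:tails} does not depend on $K$. Hence there is a number $r$ such that
\[
\bP\Big(\sup_{[0,2]}\|z\|_2\le r\ \Big|\ \Pi_+W\Big)\ge\tfrac12 .
\]
By (F1) and (F2) there are deterministic numbers $\delta\in(0,1)$ and $M'$ with the following property. Whenever $\sup_{[0,\delta]}\|z\|_2\le r$, the solution is strong on $[0,\delta]$ and $\|u(\delta)-\Pi_+u(\delta)\|_1\le M'$. Choose $\Omega_0$ so large that the lower bound in (a), with $M'$ in place of $M$, is at least $1/2$. The event
\[
\mathcal G=\Big\{\sup_{[0,\delta]}\|z\|_2\le r,\ |\Pi_+u(\delta)|\ge\Omega_0\Big\}\in\cF_\delta
\]
has positive probability. On $\mathcal G$ the function $w$ satisfies the energy equality on $[0,\delta]$, so $\cE(\delta)=\cE(0)$ by \eqref{eq:Ew}. Therefore $u(\delta+\cdot)$ is a Leray martingale solution under $\bP(\cdot\,|\,\mathcal G)$, and (a) applies to it. \qed

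\subsection{Proof of Theorem~\ref{thm:2d}}

Fix $r\ge1$, and put $\Omega=|\Pi_+u(n)|$ and $\mathcal G_n=\{R_n\le r,\ \Omega\ge n^{1/3}\}$. By Lemma~\ref{lem:tails} and \eqref{eq:ball},
\[
\limsup_{n\to\infty}\bP(\mathcal G_n^c)\le Ce^{-cr^2}.
\]
Since $r$ is arbitrary, it suffices to work on $\mathcal G_n$. There, for large $n$, Lemma~\ref{lem:window} gives $\|v\|_1\le C_r$ on $I_n$.

Put $K'(t)=\Pi_+(u(t)-u(n))$. The average of $K'$ is a multiple of $\xi$, so $\overline{L_{K'}\bar v}=0$. Averaging \eqref{eq:v}, we find that $\bar v$ solves \eqref{eq:2d} with the additional force
\[
\rho=-\overline{B(v-\bar v)}-\overline{L_{K'}(v-\bar v)},\qquad\|\rho\|_{-1/2}\le C_r .
\]

We claim that for each fixed $N$,
\begin{equation}\label{eq:RL}
\mathbf 1_{\mathcal G_n}\sup_{t\in I_n}\Big\|\int_{n+1}^tP_N\rho\,ds\Big\|\to0\qquad\text{in probability}.
\end{equation}
Replacing $v$ by $P_{N'}v$ changes $P_N\rho$ by at most $C_{r,N}/N'$. It is therefore enough to consider finitely many modes. Write
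\[
v_\alpha(t)=e^{-i\Omega(k-2k/\mu)t}\,\tilde v_\alpha(t).
\]
By \eqref{eq:v} and \eqref{eq:freq}, on $\mathcal G_n$ the amplitude $\tilde v_\alpha$ is the sum of a function with bounded Lipschitz norm and an It\^o integral with bounded integrand. By Kolmogorov's criterion, the $C^{1/3}(I_n)$ norms of $\tilde v_\alpha$ and of $K'$ are bounded in probability on $\mathcal G_n$. Now
\[
\overline{B(v-\bar v)}=\frac12\sum_{k\ne0}\ \sum_{\mu_1\ne\mu_2}(\mu_1-\mu_2)\,P\big(v_{(\mu_1,k)}\times v_{(\mu_2,-k)}\big).
\]
Each term of this sum oscillates with frequency $2\Omega k(1/\mu_1-1/\mu_2)$. Each term of $\overline{L_{K'}(v-\bar v)}$ oscillates with frequency $\Omega k(1-2/\mu)$, where $k\ne0$ and $|\mu|\ge3$. All these frequencies are non-zero multiples of $\Omega\ge n^{1/3}$. The Riemann--Lebesgue lemma for H\"older functions now gives \eqref{eq:RL}.

Let $h$ solve $\partial_th+(\nu A+L_{\Pi_-u_0})h=\rho$ with $h(n+1)=0$. Parabolic smoothing gives $\|h\|_{5/4}\le C_r$. By \eqref{eq:RL} and an integration by parts, each $P_Nh$ tends to zero uniformly on $I_n$. Hence $\eta_n:=\mathbf 1_{\mathcal G_n}\sup_{I_n}\|h\|_1\to0$ in probability.

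Finally, put $e=\bar v-y_n-h$. Then $e(n+1)=0$, and
\[
\partial_te+(\nu A+L_{\Pi_-u_0})e+P\big(\nabla_{\bar v}(e+h)+\nabla_{e+h}\bar v-\nabla_{e+h}(e+h)\big)=0 .
\]
Taking the inner product with $e$, we obtain
\[
\tfrac12\tfrac{d}{dt}\|e\|^2+\tfrac59\nu\|e\|_1^2\le C_r\big(\eta_n\|e\|_1+\|e\|^{1/2}\|e\|_1^{3/2}\big).
\]
By the inequalities of Young and Gronwall, $\sup_{I_n}\|e\|\le C_r\eta_n$. This proves the theorem. \qed

\appendix
\section{Proof of Lemma~\ref{lem:Lp}}\label{app}

We may assume that $\xi(x)=ix$. It suffices to estimate a function $\phi$ in the space $\mathcal H_{d,k}$ of spherical harmonics of degree $d=d(\mu)$ with $\xi\phi=ik\phi$. When this space is not trivial, it has dimension $d+1$, and it is invariant under $U(2)$. Its reproducing kernel $\mathcal K$ therefore satisfies
\[
|\mathcal K(x,x')|\le\mathcal K(x,x)=\frac{d+1}{2\pi^2}.
\]
It follows that $\|\phi\|_{L^\infty}\le C|\mu|^{1/2}\|\phi\|$. This gives the $L^3$ bound, and also the $L^6$ bound when $|\mu|<8$.

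Now let $|\mu|\ge8$ and $|k|\le|\mu|/2$. Then $d\ge6$ and $|k|\le2d/3$. Write $x=(e^{i\varphi_1}\cos\vartheta,e^{i\varphi_2}\sin\vartheta)$. The function $\mathcal K(\cdot,(1,0))$ belongs to $\mathcal H_{d,k}$ and does not depend on $\varphi_2$. It thus has the form $\frac{d+1}{2\pi^2}e^{ik\varphi_1}y(\vartheta)$, where
\[
y''+2\cot(2\vartheta)\,y'+\Big(d(d+2)-\frac{k^2}{\cos^2\vartheta}\Big)y=0 .
\]
Moreover, $y$ is a trigonometric polynomial of degree at most $d$ with $|y|\le1$. By Bernstein's inequality, $|y'|\le d$. The function $h=(\sin2\vartheta)^{1/2}y$ solves $h''+qh=0$, where
\[
q=(d+1)^2-\frac{k^2}{\cos^2\vartheta}+\frac1{\sin^22\vartheta}.
\]
On $(0,\pi/4]$ the function $q$ is decreasing, and $q\ge d^2/9$. Hence $|h'|^2+q|h|^2$ is non-increasing there. At $\vartheta=1/d$ this quantity is at most $Cd$. Consequently $|h|^2\le C/d$ on $[1/d,\pi/4]$, and so
\[
|y(\vartheta)|\le C(d\vartheta)^{-1/2},\qquad 0<\vartheta\le\pi/4 .
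\]

Let $U\subset\bS^3$ have diameter at most $\pi/4$. After one point of $U$ has been moved to $(1,0)$ by an element of $U(2)$, all of $U$ lies in $\{\vartheta\le\pi/4\}$. Therefore
\[
\sup_{x'\in U}\int_U|\mathcal K(x,x')|^3\,dx\le Cd^3\int_0^{\pi/4}(d\vartheta)^{-3/2}\,\vartheta\,d\vartheta\le Cd^{3/2}.
\]
Since $|\mathcal K|$ is symmetric, Young's inequality shows that the operator with kernel $\mathbf 1_U(x)\mathcal K(x,x')\mathbf 1_U(x')$ maps $L^{6/5}$ to $L^6$ with norm at most $Cd^{1/2}$. This operator equals $TT^*$, where $T$ is the projection onto $\mathcal H_{d,k}$ followed by restriction to $U$. Hence $\|\phi\|_{L^6(U)}\le Cd^{1/4}\|\phi\|$. Finitely many such sets $U$ cover $\bS^3$, which completes the proof. \qed

\end{document}
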